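\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{problem}[Theorem]{Problem}

\begin{document}

\title[On Payne's nodal conjecture for the fractional Laplacian]
{On Payne's nodal conjecture for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, second eigenfunction, nodal set, star-shaped domains, narrow cones}
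\subjclass{35R11 (35B05, 35P05, 35B27)}

\begin{abstract}
We study second eigenfunctions of the problem
\[
\begin{cases}
(-\Delta)^s u=\lambda u & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega,
\end{cases}
\]
and ask whether their nodal set has to reach the boundary, as in Payne's conjecture. For every $s\in(0,1)$ we construct a simply connected planar domain, with analytic boundary, in which it does not. When $2s\le n-1$ we give counterexamples which are smooth, strictly star-shaped and arbitrarily close in measure to a ball. The second construction also applies to the classical Laplacian in every dimension $n\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, that is, a bounded connected open set, and let $s\in(0,1)$. We are concerned with the eigenvalue problem
\begin{equation}\label{P}
\begin{cases}
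(-\Delta)^s u=\lambda u & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
where
\[
(-\Delta)^su(x)=\mathrm{P.V.}\int_{\R^n}\big(u(x)-u(y)\big)J(x-y)\dd y,
\qquad
J(z)=\frac{4^{s}s\,\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)}\,|z|^{-n-2s}.
\]
We write $\lambda_1(\Omega)<\lambda_2(\Omega)\le\dots$ for the eigenvalues. An eigenfunction $u$ associated with $\lambda_2(\Omega)$ changes sign, and its \emph{nodal set} is
\[
\mathcal N(u)=\overline{\{x\in\Omega:\ u(x)=0\}}.
\]

For the Laplacian in the plane, Payne \cite{P1} conjectured that $\mathcal N(u)$ always meets $\partial\Omega$. He proved this for Steiner symmetric domains \cite{P2}, and Melas \cite{M} and Alessandrini \cite{Al} proved it for convex ones. In general it is false, by a theorem of M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHN}. Their domain has many holes, and the number of holes was reduced in \cite{DGH,FL}, so that the conjecture is now usually posed for simply connected planar domains.

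\bigskip

Less is known for \eqref{P}. Ba\~nuelos and Kulczycki \cite[Conjecture 1.1]{BK} conjectured, for $s=1/2$, that a convex planar domain symmetric about both axes has a second eigenfunction whose nodal line lies on an axis. In a ball, the second eigenfunctions are antisymmetric for all $n$ and $s$ (\cite{DKK,FFTW,BBDG}). The work closest to ours is that of Bobkov and Kolonitskii \cite{BoKo}, who proved the fractional version of Payne's conjecture in Steiner symmetric domains. We know of no earlier counterexample for any $s<1$. This leaves the following questions.

\begin{problem}\label{pb}
Must the nodal set of a second eigenfunction of \eqref{P} meet $\partial\Omega$
\begin{itemize}
\item[(a)] if $\Omega\subset\R^2$ is smooth and simply connected?
\item[(b)] if, in addition, $\Omega$ is symmetric about both axes?
\item[(c)] if $\Omega\subset\R^n$ is smooth and star-shaped?
\end{itemize}
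\end{problem}

The answer to (a) and (b) is negative for every order, however close to the classical one.

\begin{Theorem}\label{thm:plane}
For every $s\in(0,1)$ there is a bounded simply connected domain $\Omega\subset\R^2$ such that:
\begin{itemize}
\item[1.] $\partial\Omega$ is a real analytic Jordan curve, and $\Omega$ has the symmetries of a square;
\item[2.] the eigenvalue $\lambda_2(\Omega)$ is simple;
\item[3.] an associated eigenfunction $u$ is positive in $\Omega$ outside a compact subset of $\Omega$. In particular, $\mathcal N(u)\cap\partial\Omega=\emptyset$.
\end{itemize}
\end{Theorem}

\begin{remark}
The eigenfunction in Theorem \ref{thm:plane} is even in both variables. Hence, in the conjecture of \cite{BK}, convexity cannot be weakened to simple connectedness.
\end{remark}

A different construction deals with (c). We call a domain \emph{smooth and strictly star-shaped} if it has the form $\{r\theta:\ \theta\in S^{n-1},\ 0\le r<R(\theta)\}$ with $R\in C^\infty(S^{n-1})$ positive. Balls centered at the origin are denoted by $B_r$, and $B=B_1$.

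\begin{Theorem}\label{thm:star}
Let $n\ge2$ and $s\in(0,1]$ satisfy $2s\le n-1$. Let $D\subset\R^n$ be smooth and strictly star-shaped, and let $\delta>0$. There is a smooth and strictly star-shaped domain $\Omega\subset D$, with $|D\setminus\Omega|<\delta$, such that $\lambda_2(\Omega)$ is simple and the nodal set of its eigenfunction is a compact subset of $\Omega\cap B_\delta$.
\end{Theorem}

This covers every order when $n\ge3$, and the orders $s\le1/2$ in the plane.

\subsection{On the classical conjecture in higher dimensions}

The value $s=1$ is allowed in Theorem \ref{thm:star}. For the Laplacian in dimension $n\ge3$, Fournais \cite{F} extended the example of \cite{HHN}, and Kennedy \cite{Ke} found counterexamples of trivial topology. We obtain the following geometric strengthening of their results.

\begin{Corollary}\label{cor:classical}
For every $n\ge3$ there are smooth and strictly star-shaped domains in $\R^n$, arbitrarily close in measure to a ball, in which the nodal set of the second Dirichlet eigenfunction of $-\Delta$ does not meet the boundary.
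\end{Corollary}

We do not settle the case of convex domains, nor that of planar star-shaped domains with $s>1/2$. The proof of Theorem \ref{thm:plane} needs $s<1$ and gives nothing for the Laplacian in the plane.

\bigskip

In both constructions we first find a limit problem with the desired sign pattern, and then approximate it by admissible domains. For Theorem \ref{thm:plane} the limit is a union of five discs, four of which are far away. To leading order, a remote mass enters a nonlocal equation as a constant source. This effect was used in \cite{TTV} to describe $s$-harmonic functions on narrow cones as $s\to1$. Here the sign near the boundary is decided by the next term in the expansion of the source. For Theorem \ref{thm:star} the limit is a Schr\"odinger operator with a potential $V$ such that $|x|^{2s}V$ is nondecreasing along rays. We produce such potentials by removing many narrow cones. This is a variant of the homogenization of Cioranescu and Murat \cite{CM}, with obstacles placed at random as in \cite{Kac}; see \cite{CaMe,Foc} for fractional operators.

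Section \ref{sec:2} fixes the setting and shows that a suitable form of positivity survives $L^2$ convergence of eigenfunctions. Theorem \ref{thm:plane} is proved in Section \ref{sec:3}. We construct the potential in Section \ref{sec:4}, and we prove Theorem \ref{thm:star} and Corollary \ref{cor:classical} in Section \ref{sec:5}.

\section{Eigenfunctions on varying domains}\label{sec:2}

From now on $0<s\le1$ and $n>2s$. Functions are real valued. We set
\[
\E(u,v)=\int_{\R^n}|\xi|^{2s}\hat u\,\overline{\hat v}\dd\xi,\qquad \E(u)=\E(u,u),
\]
so that, for $s<1$,
\[
\E(u,v)=\frac12\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)J(x-y)\dd x\dd y .
\]
The inverse of $(-\Delta)^s$ on $\R^n$ is the Riesz potential $If=\gamma\,|x|^{2s-n}*f$, where $\gamma=\gamma(n,s)>0$.

For a bounded open set $\Omega$, let $H^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Given a bounded $V\ge0$, we denote by $\lambda_j(\Omega,V)$ the eigenvalues of the form $\E(u)+\int Vu^2$ on $H_0^s(\Omega)$. The associated solution operator $G_{\Omega,V}$ is regarded as a compact operator on $L^2(\R^n)$, and $G_\Omega=G_{\Omega,0}$. We write $d=\mathrm{dist}(\cdot,\R^n\setminus\Omega)$. We shall use the following standard facts; for the regularity statements when $s<1$ see \cite{RS1}.

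\begin{itemize}
\item[(F1)] One has $|G_\Omega f|\le I|f|$. By iteration, if $u\in H_0^s(\Omega)$ solves $(-\Delta)^su=qu+f$ in $\Omega$, then $\|u\|_\infty\le C(\|u\|_2+\|f\|_\infty)$. Here $C$ depends only on $n$, $s$ and on bounds for $\|q\|_\infty$ and $\mathrm{diam}\,\Omega$.
\item[(F2)] Bounded solutions of $(-\Delta)^su=f$ with bounded $f$ satisfy interior H\"older estimates. Solutions are smooth in any open set where $f$ is a constant multiple of $u$.
\item[(F3)] Let $\Omega$ be a smooth domain. Then $G_\Omega$ is bounded from $L^\infty(\Omega)$ to $C^{0,s}(\R^n)$, so that $|G_\Omega f|\le C\|f\|_\infty d^s$. The first eigenfunction is bounded below by a positive multiple of $d^s$. The Green function is $\gamma|x-y|^{2s-n}-h(x,y)$, with $0\le h(x,y)\le\gamma\,d(y)^{2s-n}$.
\end{itemize}

\begin{Definition}
Let $\Omega_k$ and $\Omega$ be open subsets of a fixed ball. We write $(\Omega_k,V_k)\to(\Omega,V)$ if $G_{\Omega_k,V_k}\to G_{\Omega,V}$ in operator norm.
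\end{Definition}

In this case all eigenvalues converge. If $\lambda_j(\Omega,V)$ is simple, then so is $\lambda_j(\Omega_k,V_k)$ for large $k$, and the eigenfunctions, suitably normalized, converge in $L^2$.

\begin{remark}\label{rem:mosco}
The usual conditions of Mosco are sufficient for $(\Omega_k,V_k)\to(\Omega,V)$:
\begin{itemize}
\item[(M1)] if $u_k\in H^s_0(\Omega_k)$ and $u_k\rightharpoonup u$ in $H^s(\R^n)$, then $u\in H_0^s(\Omega)$ and
\[
\E(u)+\int Vu^2\le\liminf_k\Big(\E(u_k)+\int V_ku_k^2\Big);
\]
\item[(M2)] every $u\in C_c^\infty(\Omega)$ is the $L^2$ limit of functions $u_k\in H_0^s(\Omega_k)$ with
\[
\limsup_k\Big(\E(u_k)+\int V_ku_k^2\Big)\le\E(u)+\int Vu^2 .
\]
\end{itemize}
Indeed, let $f_k\rightharpoonup f$ in $L^2$. By their minimizing property, the functions $G_{\Omega_k,V_k}f_k$ converge to $G_{\Omega,V}f$ weakly in $H^s$, hence strongly in $L^2$. This gives convergence in norm.
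\end{remark}

Such a convergence carries no pointwise information near $\partial\Omega_k$. To control the sign there we use, for $s<1$, the quantity
\[
\T u(x)=\int_{\R^n}J(x-y)u(y)\dd y\in(-\infty,+\infty].
\]
It is defined whenever $u$ is integrable and nonnegative near $x$. It equals $+\infty$ if $u$ is continuous and $u(x)>0$.

\begin{Definition}
Let $K$ be compact, with $\partial B_\rho\subset K\subset\R^n\setminus B_\rho$. A function $u\in C_c(\R^n)$ is \emph{strongly positive on $K$} if $u\ge0$ in $\R^n\setminus B_\rho$, $u>0$ on $\partial B_\rho$, and
\[
\T u>0\ \text{ on }K\quad\text{if }s<1,\qquad\qquad u>0\ \text{ a.e. in }K\quad\text{if }s=1 .
\]
\end{Definition}

\begin{Proposition}\label{prop:sign}
Let $u$ be strongly positive on $K$, and let $\Omega_k$ be domains with $\overline{B_\rho}\subset\Omega_k\subset B_\rho\cup K$. Let $u_k\in H_0^s(\Omega_k)$ solve
\[
(-\Delta)^su_k=\lambda_ku_k\quad\text{in }\Omega_k\setminus\overline{B_\rho},
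\]
with $\lambda_k$ bounded. Assume that $u_k\to u$ in $L^2(\R^n)$ and uniformly in a neighbourhood of $\partial B_\rho$. Then, for large $k$, we have $u_k>0$ in $\Omega_k\setminus B_\rho$ and, if $s<1$, $\T u_k>0$ on $K$.
\end{Proposition}

\begin{proof}
There is $\delta_0\in(0,\rho)$ such that $u$, and $u_k$ for large $k$, are positive in the shell $\rho-\delta_0\le|x|\le\rho+\delta_0$. Hence $\phi_k=u_k^-\one_{\{|x|>\rho\}}$ belongs to $H_0^s(\Omega_k\setminus\overline{B_\rho})$, and
\begin{equation}\label{eq:test}
\E(u_k,\phi_k)=-\lambda_k\|\phi_k\|_2^2 .
\end{equation}

Let $s<1$. For $\delta<\delta_0$, let $J_\delta$ be the truncation of $J$ at the value it takes on $\partial B_\delta$. If $x\in K$, then $u\ge0$ in $B_{\delta_0}(x)$, so $J_\delta*u(x)$ increases to $\T u(x)$ as $\delta\downarrow0$. The functions $J_\delta*u$ are continuous and $K$ is compact. We can therefore fix $\delta$ so that
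\[
\min_KJ_\delta*u>0,\qquad \|J_\delta\|_1>\sup_k\lambda_k .
\]
Since $J_\delta\in L^2$, also $J_\delta*u_k>0$ on $K$ for large $k$.

Suppose that $|x-y|<\delta$ and that $\phi_k(x)$, $\phi_k(y)$ are not both zero. Then both points lie outside $B_{\rho-\delta_0}$, where $\phi_k=u_k^-$. Thus $(u_k(x)-u_k(y))(\phi_k(x)-\phi_k(y))\le0$, and the kernel $J-J_\delta$ gives a nonpositive contribution to $\E(u_k,\phi_k)$. It follows that
\[
\E(u_k,\phi_k)\le\|J_\delta\|_1\int u_k\phi_k-\int(J_\delta*u_k)\,\phi_k\le-\|J_\delta\|_1\|\phi_k\|_2^2 .
\]
By \eqref{eq:test}, $\phi_k=0$. Consequently $\T u_k\ge J_\delta*u_k>0$ on $K$. At a zero $x\in\Omega_k\setminus\overline{B_\rho}$ of $u_k$ we would have $0=(-\Delta)^su_k(x)=-\T u_k(x)<0$, so there is no such zero.

If $s=1$, then \eqref{eq:test} reads $\|\nabla\phi_k\|_2^2=\lambda_k\|\phi_k\|_2^2$. Moreover $|\{\phi_k>0\}|\to0$, because $u>0$ a.e.\ in $K$. The Sobolev inequality gives $\phi_k=0$ for large $k$. Every component of $\Omega_k\setminus\overline{B_\rho}$ meets the shell, and the strong maximum principle concludes the proof.
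\end{proof}

\begin{Corollary}\label{cor:sign}
Assume that $\lambda_2(\Omega,V)$ is simple and has an eigenfunction which is strongly positive on $K$. Let $r>\rho$, and let $\Omega_k$ be domains with $B_r\subset\Omega_k\subset B_\rho\cup K$ and $(\Omega_k,0)\to(\Omega,V)$. Then, for large $k$, $\lambda_2(\Omega_k)$ is simple and has an eigenfunction which is positive in $\Omega_k\setminus B_\rho$.
\end{Corollary}

\begin{proof}
The eigenfunctions converge in $L^2$. By (F1) and (F2) they converge locally uniformly in $B_r$, so Proposition \ref{prop:sign} applies.
\end{proof}

\section{Simply connected domains in the plane}\label{sec:3}

Throughout this section $n=2$ and $s\in(0,1)$. We call a function \emph{invariant} if it is unchanged by the symmetries of the square $[-1,1]^2$.

\subsection{The disc with a source}

Let $\Lambda=\lambda_2(B)$. By \cite{DKK,FFTW,BBDG}, the eigenspace of $\Lambda$ is spanned by
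\[
v_i(x)=f(|x|)\frac{x_i}{|x|},\qquad i=1,2,
\]
where $f>0$ in $(0,1)$ and $f=0$ in $[1,\infty)$. It contains no invariant function except zero. By the Fredholm alternative, $1-\Lambda G_B$ is invertible on the invariant functions of $C(\overline B)$. Hence there are unique invariant solutions $w,z\in H_0^s(B)$ of
\[
(-\Delta)^sw-\Lambda w=1,\qquad(-\Delta)^sz-\Lambda z=|x|^2\qquad\text{in }B.
\]
Both are radial, since the same argument applies in the class of radial functions. In the next two lemmas $d(x)=(1-|x|)^+$.

\begin{Lemma}\label{lem:w}
We have $|w|\le Cd^{1+s}$, and $1+\T w>0$ in $\R^2\setminus\overline B$.
\end{Lemma}

\begin{proof}
Let $\tilde w(x)=-\int_{|x|}^\infty f$. Then $\partial_i\tilde w=v_i$, so $\tilde w\in C^{1,s}(\R^2)$ and $-Cd^{1+s}\le\tilde w\le0$. Since $2s<1+s$, the radial function $F=(-\Delta)^s\tilde w$ is continuous in $\R^2$.

In $B$ the gradient of $F-\Lambda\tilde w$ vanishes. Thus $F-\Lambda\tilde w$ equals a constant $c$ there, and $c$ is the value of $F$ on $\partial B$. For $|x|>1$,
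\[
F(x)=-\T\tilde w(x)=\int_BJ(x-y)\,|\tilde w(y)|\dd y .
\]
This is positive and strictly decreasing in $|x|$, because $x\cdot(x-y)>0$ for $y\in B$. Hence $0<F<c$ outside $\overline B$. We conclude that $w=\tilde w/c$ and $1+\T w=1-F/c>0$.
\end{proof}

So a constant source produces no term of order $d^s$ at the boundary. The quadratic source produces a positive one.

\begin{Lemma}\label{lem:z}
The quotient $z/d^s$ has a positive limit $\psi$ as $|x|\uparrow1$.
\end{Lemma}

\begin{proof}
By \cite{RS1}, the quotients $z/d^s$ and $v_1/d^s$ extend continuously to $\overline B$, and $|\nabla z|+|\nabla v_1|\le Cd^{s-1}$. The Pohozaev identity \cite[Proposition 1.6]{RS2} states that
\[
\int_B(x-p)\cdot\nabla u\,(-\Delta)^su=(s-1)\int_Bu(-\Delta)^su-\frac{\Gamma(1+s)^2}{2}\int_{\partial B}\Big(\frac u{d^s}\Big)^2(x-p)\cdot x\dd\sigma
\]
for every $p\in\R^2$. It holds for linear combinations $u$ of bounded solutions of Dirichlet problems $(-\Delta)^su=g(x,u)$ with $g$ locally Lipschitz. Subtracting the identities for $p=0$ and $p=e_1$, and polarizing, we find
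\[
\int_B\big(\partial_1z\,(-\Delta)^sv_1+\partial_1v_1\,(-\Delta)^sz\big)=-\Gamma(1+s)^2\,\psi\int_{\partial B}\frac{v_1}{d^s}\,x_1\dd\sigma .
\]
The left hand side equals
\[
\Lambda\int_B\partial_1(zv_1)+\int_B|x|^2\partial_1v_1=-2\int_Bx_1v_1<0 .
\]
Since $x_1v_1\ge0$, we get $\psi>0$.
\end{proof}

\subsection{A union of five discs}

Choose $r_0$ so that $\lambda_1(B_{r_0})=\Lambda$, and let $\varphi$ be the positive first eigenfunction of $B_{r_0}$ with $\|\varphi\|_2=1$. Let $a_1,\dots,a_4$ be the points $\pm e_1,\pm e_2$, and set
\[
U_R=B\cup\bigcup_{j=1}^4B_{r_0}(Ra_j).
\]

\begin{Proposition}\label{prop:five}
If $R$ is large, then $\lambda_2(U_R)$ is simple. Moreover, for some $\rho\in(0,1)$, it has an eigenfunction which is strongly positive on $\overline{B_{2R}}\setminus B_\rho$.
\end{Proposition}

\begin{proof}
All limits are taken as $R\to\infty$. Set
\[
\beta=R^{-2-2s},\qquad\eps=(1+s)^2R^{-2},\qquad\text{so that }\beta=o(\eps).
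\]

\emph{Step 1: the second eigenvalue.} By translating the outer discs, we identify $L^2(U_R)$ with $L^2(B)\oplus L^2(B_{r_0})^4$. The Dirichlet operator of $U_R$ becomes $H-\beta L_R$. Here $H$ is the direct sum of the Dirichlet operators of the five discs, and $\beta L_R$ is the integral operator with kernel $J(x-y)$ for $x,y$ in different discs. The operators $L_R$ converge in norm to an operator $L$ whose kernel is a positive constant on each product of two different discs.

The spectrum of $H$ begins with the simple eigenvalue $\lambda_1(B)$, followed by $\Lambda$. The eigenspace of $\Lambda$ is spanned by $v_1$, $v_2$ and the four copies $\varphi_j$ of $\varphi$. Consider the compression of $L$ to this space. It annihilates $v_1$ and $v_2$, which have mean zero. On the $\varphi_j$ it is given by a symmetric matrix with zero diagonal, positive off-diagonal entries and equal row sums. Its largest eigenvalue is therefore positive and simple, with eigenvector $\sum_j\varphi_j$.

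By first order perturbation theory \cite{Kato}, $\lambda=\lambda_2(U_R)$ is simple, $\lambda=\Lambda+O(\beta)$, and a normalized eigenfunction $u$ converges in $L^2$ to $\frac12\sum_j\varphi_j$. Each symmetry of the square maps $u$ to $\pm u$, and the form of the limit shows that $u$ is invariant.

Let $u_j$ be the restriction of $u$ to the $j$-th outer disc, extended by zero. The function $g=u_j-\varphi_j/2$ tends to zero in $L^2$ and solves $(-\Delta)^sg=\lambda g+O(\beta)$ in that disc. By (F1) and (F3), $|g|\le o(1)\varphi_j$. Hence $u>0$ in the outer discs.

\emph{Step 2: expansion in the central disc.} Let $u_0=u\one_B$ and $\tau=\sum_{j=1}^4\T u_j>0$. Then
\[
(-\Delta)^su_0=\lambda u_0+\tau\quad\text{in }B .
\]
We multiply $u$ by a positive constant so that $\tau(0)=1$. On the outer discs $u$ is positive and $|y|=R+O(1)$. Hence $|D^3\tau|=O(R^{-3})$ on bounded sets, and
\begin{equation}\label{eq:taulower}
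\tau\ge c_0:=8^{-2-2s}\quad\text{in }\overline{B_{2R}} .
\end{equation}
From $\Delta J(y)=(2+2s)^2|y|^{-2}J(y)$ we get $\Delta\tau(0)=4\eps+o(\eps)$. By invariance, $\nabla\tau(0)=0$ and $D^2\tau(0)$ is a multiple of the identity. Therefore
\begin{equation}\label{eq:tau}
\tau(x)=1+\eps|x|^2+o(\eps)\qquad\text{uniformly on bounded sets.}
\end{equation}

We have $(1-\lambda G_B)u_0=G_B\tau$ and $\lambda=\Lambda+o(\eps)$. Since $1-\Lambda G_B$ is invertible on invariant functions, the remainder $e=u_0-w-\eps z$ satisfies $\|e\|_\infty=o(\eps)$. Moreover
\[
e=G_B\big(\Lambda e+(\lambda-\Lambda)u_0+\tau-1-\eps|x|^2\big),
\]
so $|e|\le o(\eps)\,d^s$ by (F3), where $d=(1-|x|)^+$. Thus, for large $R$,
\begin{equation}\label{eq:lower}
u_0\ge w+\eps\tilde z,\qquad\text{where }\tilde z=z-\frac\psi2\,d^s .
\end{equation}
By Lemmas \ref{lem:w} and \ref{lem:z}, there is $\rho=\rho(R)<1$ such that $u_0\ge\frac14\eps\psi\,d^s$ for $\rho\le|x|\le1$. In particular $u\ge0$ outside $B_\rho$ and $u>0$ on $\partial B_\rho$.

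\emph{Step 3: the sign of $\T u$.} The integral $\int_BJ(x-y)d(y)^s\dd y$ diverges when $|x|=1$. Hence $\T u=+\infty$ for $\rho\le|x|\le1$. For the same reason, and by Fatou's lemma, $\T\tilde z(x)\to+\infty$ as $|x|\downarrow1$. We fix $1<r_1<r_2$, independent of $R$, so that $\T\tilde z\ge0$ for $1<|x|\le r_1$ and $|\T w|\le c_0/2$ for $|x|\ge r_2$. Note that $\T\tilde z$ is bounded for $|x|\ge r_1$.

By \eqref{eq:lower}, $\T u\ge\tau+\T w+\eps\T\tilde z$ outside $\overline B$. Using \eqref{eq:tau} in the first two regions below and \eqref{eq:taulower} in the third, we obtain, for large $R$,
\[
\T u\ge
\begin{cases}
1+\T w & \text{if }1<|x|\le r_1,\\
1+\T w-C\eps & \text{if }r_1\le|x|\le r_2,\\
c_0/2-C\eps & \text{if }r_2\le|x|\le2R .
\end{cases}
\]
By Lemma \ref{lem:w}, all three bounds are positive when $R$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

Fix $R$ and $\rho$ as in Proposition \ref{prop:five}. Let $X$ be the union of $\overline{U_R}$ and the four segments $[0,Ra_j]$. This is a connected compact set with connected complement, and it has the symmetries of the square.

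Let $\Phi$ map the exterior of $X$ conformally onto the exterior of $\overline B$, with $\Phi(\infty)=\infty$. Let $\Omega_k$ be the domain enclosed by the analytic Jordan curve $\{|\Phi|=1+1/k\}$. The function $|\Phi|$ is uniquely determined by $X$, so $\Omega_k$ has the symmetries of the square. The sets $\Omega_k$ decrease to $X$, and $B\subset\Omega_k\subset B_{2R}$ for large $k$.

We check that $(\Omega_k,0)\to(U_R,0)$. Condition (M2) holds because $U_R\subset\Omega_k$. For (M1), a weak limit of functions in $H^s_0(\Omega_k)$ vanishes a.e.\ outside $X$, hence a.e.\ outside $U_R$. As $U_R$ is smooth, the limit belongs to $H_0^s(U_R)$, and $\E$ is weakly lower semicontinuous.

By Corollary \ref{cor:sign}, the domain $\Omega_k$ has all the required properties when $k$ is large. \qed

\section{A radial potential: construction and concentration}\label{sec:4}

We return to general $n$ and $0<s\le1$, with $n>2s$. Our aim is a potential $V\ge0$ such that $|x|^{2s}V$ is nondecreasing in $|x|$, and such that the second eigenfunction is negative only well inside the ball where $V$ vanishes.

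Let $\dot H^s$ be the completion of $C_c^\infty(\R^n)$ with respect to $\E$. For a bounded function $W$ supported in $\overline{B_2}$, we consider the Birman--Schwinger operator
\[
S_W\phi=I(W\phi),\qquad\text{so that}\quad\E(S_W\phi,\eta)=\int W\phi\,\eta .
\]
It is compact and selfadjoint on $\dot H^s$, and it is also compact on $C(\overline{B_2})$. By iteration, a function $\phi\in L^1(B_2)$ with $S_W\phi=\mu\phi$ and $\mu\ne0$ extends to a continuous function in $\dot H^s$ which tends to zero at infinity. Thus the nonzero eigenvalues are the same in both spaces.

\subsection{The critical square well}

On functions odd in $x_1$, the operator $S_{\one_B}$ acts in $B^+=B\cap\{x_1>0\}$ through the positive symmetric kernel
\[
\gamma\big(|x-y|^{2s-n}-|x-\bar y|^{2s-n}\big),\qquad\bar y=(-y_1,y_2,\dots,y_n).
\]
By the Perron--Frobenius theorem, its largest eigenvalue $1/M$ on these functions is simple, with an eigenfunction $v_1$ which is positive for $x_1>0$. The operator commutes with rotations, hence with the projection onto functions of the form $f(|x|)x_1/|x|$. The projection of $v_1$ is not zero, so $v_1$ has this form, with $f$ bounded, continuous and positive on $(0,\infty)$. We set
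\[
S_0=S_{M\one_B},\qquad v_i(x)=f(|x|)\frac{x_i}{|x|},\qquad\text{so that }S_0v_i=v_i .
\]

Since $\int_Bv_1=0$, we have $f(r)=O(r^{2s-n-1})$ at infinity. We normalize $f$ by $\int_1^\infty f=1$ and define
\[
w_0(x)=\int_1^{|x|}f(r)\dd r .
\]
As $w_0=0$ on $\partial B$, we have $\partial_i(\one_Bw_0)=\one_Bv_i$. Hence $w_0-S_0w_0$ has zero gradient, and letting $|x|\to\infty$ gives
\begin{equation}\label{eq:w0}
w_0=1+S_0w_0 .
\end{equation}

\begin{Lemma}\label{lem:well}
The spectrum of $S_0$ in $[1,\infty)$ consists of a simple eigenvalue greater than $1$ and of the eigenvalue $1$, whose eigenspace is spanned by $v_1,\dots,v_n$.
\end{Lemma}

\begin{proof}
The largest eigenvalue is simple and has a positive eigenfunction, so it exceeds $1$. Let $g\neq0$ satisfy $S_0g=\mu g$ with $\mu\ge1$, and assume that $g$ is orthogonal to $v_1,\dots,v_n$. It suffices to show that $g$ does not change sign.

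The odd part of $g$ with respect to any hyperplane through the origin solves the same equation and is orthogonal to the $v_i$. It vanishes, by the definition of $M$ and the simplicity of $1/M$. Hence $g$ is radial. We denote by $g(1)$ its value on $\partial B$, and we may assume $g(1)\ge0$.

We claim that $h=\one_Bg$ has bounded variation. By truncation, write the kernel of $(M/\mu)I$ as the sum of a function of $L^1$ norm at most $1/2$ and a Lipschitz function. Then, for small $p\in\R^n$,
\[
\|h(\cdot+p)-h\|_1\le\|g(\cdot+p)-g\|_{L^1(B)}+C|p|\le\tfrac12\|h(\cdot+p)-h\|_1+C'|p|,
\]
which proves the claim. It follows that $g=(M/\mu)Ih\in W^{1,1}_{\rm loc}$. The function $y=-\partial_1g$ is odd in $x_1$ and satisfies
\begin{equation}\label{eq:y}
\mu y=S_0y+g(1)\,M\,I(x_1\sigma),
\end{equation}
where $\sigma$ is the surface measure on $\partial B$. Note that $I(x_1\sigma)>0$ for $x_1>0$.

Suppose $\mu>1$, and let $y_-$ be the odd extension of $y^-|_{\{x_1>0\}}$. By \eqref{eq:y}, $\mu y_-\le S_0y_-$ for $x_1>0$. Multiplying by $v_1$ and integrating over $B^+$, we get $y_-=0$ in $B^+$, and then everywhere.

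Suppose $\mu=1$. Multiplying \eqref{eq:y} by $v_1$ and integrating over $B^+$, we get $g(1)=0$. Thus $y=S_0y$, and $y$ is a multiple of $v_1$.

In both cases $g$ is monotone in $|x|$. Since it tends to zero at infinity, it does not change sign.
\end{proof}

\subsection{Moving the zero inside the well}

The function $w_0$ vanishes exactly at the edge of the well. We widen the well slightly, and compensate with a low barrier. For small $\kappa>0$ let
\[
a=1+\frac{s\kappa^2}2,\qquad b=1+\kappa,
\]
and define
\begin{equation}\label{eq:V}
V(x)=M\,\one_{\{|x|\ge a\}}\max\Big\{1,\frac{b^{2s}}{|x|^{2s}}\Big\},\qquad W=M-V .
\end{equation}
Then $|x|^{2s}V$ is nondecreasing in $|x|$, and $W$ is supported in $\overline{B_b}$.

\begin{Proposition}\label{prop:profile}
If $\kappa$ is small enough, then:
\begin{itemize}
\item[1.] the spectrum of $S_W$ in $[1,\infty)$ consists of one simple eigenvalue, which is greater than $1$;
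\item[2.] the continuous solution $w$ of $w=1+S_Ww$ in $\R^n$ satisfies $\inf_{|x|\ge a'}w>0$ for some $a'\in(0,a)$.
\end{itemize}
\end{Proposition}

\begin{proof}
The difference
\[
P=W-M\one_B=M\one_{\{1\le|x|<a\}}-M\Big(\frac{b^{2s}}{|x|^{2s}}-1\Big)\one_{\{a\le|x|\le b\}}
\]
is bounded, and the measure of its support tends to zero with $\kappa$. Hence $S_W\to S_0$ in norm, both on $\dot H^s$ and on $C(\overline{B_2})$. Along a ray, the positive part of $P$ has integral $Ms\kappa^2/2$ and the negative part has integral $Ms\kappa^2+o(\kappa^2)$. Therefore $\kappa^{-2}P$ is bounded in $L^1$, and
\begin{equation}\label{eq:Plimit}
\kappa^{-2}P\dd x\rightharpoonup-\frac{Ms}2\,\sigma\qquad\text{as measures.}
\end{equation}

By Lemma \ref{lem:well}, the first statement can fail only if, along a sequence $\kappa\to0$, the operator $S_W$ has eigenvalues $\mu_\kappa\ge1$ with $\mu_\kappa\to1$. Let $\phi_\kappa$ be corresponding eigenfunctions, of norm one in $C(\overline{B_2})$. By compactness, a subsequence converges uniformly on $\overline{B_2}$ to a nonzero combination $\phi$ of the $v_i$. Computing $\E(\phi_\kappa,\phi)$ from the two equations gives
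\[
(\mu_\kappa-1)\,M\int_B\phi_\kappa\phi=\int P\phi_\kappa\phi .
\]
For small $\kappa$ the left hand side is nonnegative. The right hand side is negative, by \eqref{eq:Plimit} and $f(1)>0$. This contradiction proves the first statement. In particular, $w$ exists, is unique and is radial.

By \eqref{eq:w0},
\begin{equation}\label{eq:diff}
w-w_0=S_W(w-w_0)+I(Pw_0).
\end{equation}
For $1\le|x|<a$ we have $|w_0|\le C\kappa^2$. For $a\le|x|\le b$ we have $|P|\le C\kappa$ and $|w_0|\le C\kappa$. Thus $|Pw_0|\le C\kappa^2\one_{\{1\le|x|\le b\}}$, and $\|I(Pw_0)\|_\infty=o(\kappa^2)$.

By Lemma \ref{lem:well}, $1-S_0$ is invertible on the radial functions of $C(\overline{B_2})$. So $(1-S_W)^{-1}$ is bounded on them, uniformly for small $\kappa$. From \eqref{eq:diff} we get $w-w_0=o(\kappa^2)$ uniformly, first on $\overline{B_2}$ and then on $\R^n$. On the other hand,
\[
w_0(x)\ge\int_1^af\ge c\kappa^2\qquad\text{for }|x|\ge a .
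\]
Hence $\inf_{|x|\ge a}w>0$ for small $\kappa$, and the second statement follows by continuity.
\end{proof}

\subsection{The limit for $\eps\searrow0$}

We fix $\kappa$ as in Proposition \ref{prop:profile}, and set
\[
V_\eps(x)=\eps^{-2s}V(x/\eps),\qquad W_\eps(x)=\eps^{-2s}W(x/\eps).
\]

\begin{Proposition}\label{prop:potential}
Let $D$ be a smooth bounded domain containing the origin. There are arbitrarily small $\eps>0$ such that $\lambda_2(D,V_\eps)$ is simple and has an eigenfunction which is strongly positive on $\overline D\setminus B_{a'\eps}$.
\end{Proposition}

\begin{proof}
Since $V_\eps=M\eps^{-2s}-W_\eps$, we may study instead the eigenvalues $\lambda^\eps_j$ of
\[
Q_\eps(\phi)=\E(\phi)-\int W_\eps\phi^2,\qquad\phi\in H_0^s(D).
\]
We shall use that $C_c^\infty(D\setminus\{0\})$ is dense in $H_0^s(D)$, because $n>2s$.

\emph{Step 1: the eigenvalues.} By Proposition \ref{prop:profile} there is $\zeta\in C_c^\infty(\R^n)$ with $\E(\zeta)-\int W\zeta^2=-1$. The functions $\zeta_\eps=\eps^{s-n/2}\zeta(\cdot/\eps)$ satisfy $Q_\eps(\zeta_\eps)=-1$ and tend weakly to zero. In particular $\lambda_1^\eps<0$. If $\eta\in C_c^\infty(D\setminus\{0\})$ and $\eps$ is small, then, uniformly in $t\in\R$,
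\[
Q_\eps(\eta+t\zeta_\eps)=\E(\eta)+2t\,\E(\eta,\zeta_\eps)-t^2\le\E(\eta)+o(1),\qquad\|\eta+t\zeta_\eps\|_2\ge\|\eta\|_2 .
\]
Hence $\limsup\lambda_2^\eps\le\lambda_1(D)$.

Let $g$ be the eigenfunction of the largest eigenvalue of $S_W$, and let
\[
X_\eps=\Big\{\phi\in H_0^s(D):\ \int W_\eps(x)\,g(x/\eps)\,\phi(x)\dd x=0\Big\}.
\]
By Proposition \ref{prop:profile} and scaling, $Q_\eps\ge c\,\E$ on $X_\eps$, with $c>0$ independent of $\eps$. Thus a sequence $\phi_\eps\in X_\eps$ with $Q_\eps(\phi_\eps)$ bounded has a subsequence converging to some $\phi$, weakly in $H_0^s(D)$ and strongly in $L^2$. For $\eta$ as above and small $\eps$ we have $W_\eps\eta=0$, so $\eta\in X_\eps$ and
\[
0\le Q_\eps(\phi_\eps-\eta)=Q_\eps(\phi_\eps)-2\E(\phi_\eps,\eta)+\E(\eta).
\]
Letting $\eps\to0$ and then $\eta\to\phi$, we get $\E(\phi)\le\liminf Q_\eps(\phi_\eps)$.

Apply this to the linear combinations of the first $j$ eigenfunctions of $Q_\eps|_{X_\eps}$. Since $X_\eps$ has codimension one, the min-max principle gives $\liminf\lambda^\eps_{j+1}\ge\lambda_j(D)$. We conclude that $\lambda_2^\eps\to\lambda_1(D)$, and that $\lambda_2^\eps$ is simple for small $\eps$.

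\emph{Step 2: the eigenfunction.} Let $u_\eps$ be a second eigenfunction with $\|u_\eps\|_\infty=1$. It is continuous in $\R^n$ by (F1) and (F3). Set $p_\eps=\lambda_2^\eps G_Du_\eps$ and $\tilde u_\eps(y)=u_\eps(\eps y)$. By (F3), along a sequence $\eps\to0$ the functions $p_\eps$ converge uniformly to a continuous function $p$.

We have $u_\eps=p_\eps+G_D(W_\eps u_\eps)$ and $\|W_\eps\|_1=C\eps^{n-2s}$. The form of the Green function in (F3) gives
\begin{equation}\label{eq:rep}
u_\eps(x)=p_\eps(x)+(S_W\tilde u_\eps)(x/\eps)+O(\eps^{n-2s})\qquad\text{uniformly in }D .
\end{equation}
In particular $(1-S_W)\tilde u_\eps\to p(0)$ in $C(\overline{B_2})$, and so $\tilde u_\eps\to p(0)w$ there. Inserting this in \eqref{eq:rep}, and recalling that $w\to1$ at infinity, we obtain
\begin{equation}\label{eq:asym}
u_\eps(x)=p(x)+p(0)\big(w(x/\eps)-1\big)+o(1)=p(x)\,w(x/\eps)+o(1)
\end{equation}
uniformly in $D$. Hence $p\not\equiv0$, $u_\eps\to p$ in $L^2$, and $p=\lambda_1(D)G_Dp$. After a change of sign, $p>0$ in $D$.

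\emph{Step 3: the sign.} Fix $\rho$ with $\overline{B_\rho}\subset D$. By \eqref{eq:asym} and Proposition \ref{prop:profile}, $u_\eps>0$ for $a'\eps\le|x|\le\rho$ when $\eps$ is small. The function $p$ is strongly positive on $\overline D\setminus B_\rho$, and $W_\eps$ vanishes there. By Proposition \ref{prop:sign}, $u_\eps>0$ in $D\setminus B_\rho$ and, if $s<1$, $\T u_\eps>0$ on $\overline D\setminus B_\rho$. Together these statements prove the proposition.
\end{proof}

\section{Star-shaped domains and narrow cones}\label{sec:5}

In this section $0<s\le1$ and $2s\le n-1$, and we write $S=S^{n-1}$. We show that removing narrow cones produces the potential $m|x|^{-2s}$ outside any given ball, for any $m>0$.

\subsection{The angular part of the energy}

To a Lipschitz function $u$ with compact support in $\R^n\setminus\{0\}$ we associate
\[
U(t,\theta)=e^{(n/2-s)t}u(e^t\theta),\qquad t\in\R,\ \theta\in S.
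\]
Let $\widehat U_\ell(\xi)$ be the unitary Fourier transform in $t$ of the projection of $U$ onto the spherical harmonics of degree $\ell$. The energy is diagonal in this representation (see \cite{Y}):
\[
\E(u)=\sum_{\ell\ge0}\int_\R\Theta_\ell(\xi)\,\|\widehat U_\ell(\xi)\|^2_{L^2(S)}\dd\xi,
\qquad
\Theta_\ell(\xi)=4^s\left|\frac{\Gamma\big(\frac{A+s+i\xi}2\big)}{\Gamma\big(\frac{A-s+i\xi}2\big)}\right|^2,
\]
where $A=\ell+n/2$. By the product formula for the Gamma function,
\[
1\le\frac{\Theta_\ell(\xi)}{\Theta_\ell(0)}=\prod_{j\ge0}\frac{1+\xi^2(A-s+2j)^{-2}}{1+\xi^2(A+s+2j)^{-2}}\le1+\frac{\xi^2}{(A-s)^2}.
\]
The upper bound holds because each denominator is at least the next numerator.

Since $\Theta_\ell(0)$ is comparable to $(1+\ell)^{2s}$, the rotation invariant form
\[
\A(f)=\sum_{\ell\ge0}\Theta_\ell(0)\,\|f_\ell\|_{L^2(S)}^2
\]
is equivalent to the square of the norm of $H^s(S)$. We have obtained the decomposition
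\begin{equation}\label{eq:split}
\E(u)=\int_\R\A\big(U(t,\cdot)\big)\dd t+\mathcal R(u),\qquad0\le\mathcal R(u)\le C\|\partial_tU\|^2_{L^2(\R\times S)},
\end{equation}
where $\mathcal R$ is a quadratic form. Note also that $\A(f,1)=\Theta_0(0)\int_Sf$.

For Lipschitz functions $f,g$ on $S$ we have
\begin{equation}\label{eq:markov}
\A(|f|)\le\A(f),\qquad\A(f\vee g)\le\A(f)+\A(g),\qquad\A(f\wedge1)\le\A(f).
\end{equation}
To get the first inequality, apply $\E(|u|)\le\E(u)$ with $U=\chi(t)f(\theta)$, where $\chi\ge0$, $\|\chi\|_2=1$ and $\|\chi'\|_2\to0$. It implies $\A(f\vee g)+\A(f\wedge g)\le\A(f)+\A(g)$. This gives the second inequality, and also the third, since $\A(1+h)\ge\A(1)$ for $h\ge0$.

\begin{Lemma}\label{lem:sphere}
Let $m>0$. There are closed sets $E_k\subset S$, Lipschitz functions $z_k$ on $S$ and numbers $\omega_k\to0$ such that $z_k=1$ near $E_k$, $\A(z_k)$ is bounded, $\|z_k\|_2\to0$, and
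\begin{equation}\label{eq:corrector}
\Big|\A(z_k,f)+m\int_Sf\Big|\le\omega_k\,\A(f)^{1/2}
\end{equation}
for every Lipschitz function $f$ vanishing near $E_k$.
\end{Lemma}

\begin{proof}
Let $\Sigma_k$ be the closed cap of radius $1/k$ around a fixed pole. Let $Y_k$ be the closure in $H^s(S)$ of the Lipschitz functions vanishing near $\Sigma_k$. Since $2s\le n-1$, points have zero capacity, that is, $\bigcup_kY_k$ is dense in $H^s(S)$.

Let $p_k$ be the projection of the constant $1$ onto the $\A$-orthogonal complement of $Y_k$. Then
\[
0<c_k:=\A(p_k)=\A(p_k,1)=\Theta_0(0)\int_Sp_k\longrightarrow0 .
\]
The unit vectors $c_k^{-1/2}p_k$ are orthogonal to $Y_k$, so they tend weakly to zero. By the compact embedding in $L^2(S)$, $\|p_k\|_2^2=o(c_k)$. Since $1-p_k\in Y_k$, we can approximate $p_k$ by a Lipschitz function $q_k$, equal to $1$ near $\Sigma_k$, with
\[
\A(q_k)=c_k+o(c_k),\qquad\|q_k\|_2^2=o(c_k).
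\]

Let $N_k$ be the integer part of $m|S|/c_k$, and let $\bar p_k$ be the mean of $p_k$. Given rotations $R_1,\dots,R_{N_k}$, set
\[
Z_k=\sum_{j=1}^{N_k}\big(p_k\circ R_j-\bar p_k\big).
\]
If the rotations are independent and uniformly distributed, then the summands are independent and centered. So the expectation of $\A(Z_k)$ is $N_k\A(p_k-\bar p_k)\le m|S|$. We fix rotations for which $\A(Z_k)\le m|S|$, and define
\[
E_k=\bigcup_jR_j^{-1}\Sigma_k,\qquad z_k=1\wedge\max_j|q_k\circ R_j| .
\]
Then $z_k=1$ near $E_k$ and, by \eqref{eq:markov},
\[
\A(z_k)\le N_k\A(q_k)=m|S|+o(1),\qquad\|z_k\|_2^2\le N_k\|q_k\|_2^2\to0 .
\]

A Lipschitz function $f$ vanishing near $E_k$ is $\A$-orthogonal to each $p_k\circ R_j$. Hence
\begin{equation}\label{eq:Z}
\A(Z_k,f)=-\frac{N_kc_k}{|S|}\int_Sf=-(m+o(1))\int_Sf .
\end{equation}
Taking $f=1-z_k$ and using $\A(Z_k,1)=0$, we get $\A(Z_k,z_k)\to m|S|$. Therefore
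\[
\A(Z_k-z_k)=\A(Z_k)+\A(z_k)-2\A(Z_k,z_k)\le o(1),
\]
and \eqref{eq:corrector} follows from \eqref{eq:Z}.
\end{proof}

\subsection{The potential generated by narrow cones}

Let $C_k$ be the closed cone spanned by $E_k$. We extend $z_k$ to $\R^n\setminus\{0\}$ as a $0$-homogeneous function.

\begin{Lemma}\label{lem:cones}
Let $\phi\in C_c^\infty(\R^n\setminus\{0\})$. Then $\phi z_k\rightharpoonup0$ in $H^s(\R^n)$, and
\begin{equation}\label{eq:energy}
\E(\phi z_k)\longrightarrow m\int|x|^{-2s}\phi^2 .
\end{equation}
Moreover, let $u_k$ be Lipschitz functions supported in a fixed ball, such that $u_k\rightharpoonup u$ in $H^s(\R^n)$ and $\phi u_k$ vanishes near $C_k$. Then
\begin{equation}\label{eq:cross}
\E(u_k,\phi z_k)\longrightarrow-m\int|x|^{-2s}u\phi .
\end{equation}
\end{Lemma}

\begin{proof}
Take a radial $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on the support of $\phi$. By \eqref{eq:split}, the sequence $\zeta z_k$ is bounded in $H^s$, and both $\|\zeta z_k\|_2$ and $\mathcal R(\zeta z_k)$ tend to zero. In particular $\phi z_k\rightharpoonup0$.

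The inequality $\big||\xi|^{2s}-|\xi'|^{2s}\big|\le|\xi-\xi'|^s\big(2|\xi|^s+|\xi-\xi'|^s\big)$ and the rapid decay of $\hat\phi$ give the commutator bound
\[
|\E(f,\phi g)-\E(\phi f,g)|\le C_\phi\|f\|_{H^s}\|g\|_2 .
\]
Hence $\E(u_k,\phi z_k)=\E(\phi u_k,\zeta z_k)+o(1)$.

Let $F_k$ be the function on $\R\times S$ associated with $\phi u_k$. By \eqref{eq:split}, both $\int\A(F_k(t,\cdot))\dd t$ and $\mathcal R(\phi u_k)$ are bounded. Thus $\mathcal R(\phi u_k,\zeta z_k)\to0$, and \eqref{eq:corrector} gives
\begin{align*}
\E(\phi u_k,\zeta z_k)&=\int_\R e^{(n/2-s)t}\zeta(e^t)\,\A\big(F_k(t,\cdot),z_k\big)\dd t+o(1)\\
&=-m\int|x|^{-2s}\phi u_k\dd x+o(1).
\end{align*}
This proves \eqref{eq:cross}. The choice $u_k=\phi(1-z_k)$ gives \eqref{eq:energy}.
\end{proof}

\begin{Proposition}\label{prop:homog}
Let $\Omega$ be a bounded open set, let $V\ge0$ be bounded, and let $r>0$. Then
\[
\big(\Omega\setminus(C_k\setminus B_r),\,V\big)\longrightarrow\big(\Omega,\,V+m|x|^{-2s}\one_{\{|x|>r\}}\big).
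\]
\end{Proposition}

\begin{proof}
We check the conditions of Remark \ref{rem:mosco}. The term $\int Vu^2$ is continuous in $L^2$ and can be ignored. Let $\Omega_k=\Omega\setminus(C_k\setminus B_r)$.

For (M1) we may assume $u_k\in C_c^\infty(\Omega_k)$, and clearly the limit $u$ lies in $H_0^s(\Omega)$. For $\phi\in C_c^\infty(\R^n\setminus\overline{B_r})$, Lemma \ref{lem:cones} gives
\[
\E(u_k-u)\ge-2\E(u_k-u,\phi z_k)-\E(\phi z_k)\longrightarrow m\int|x|^{-2s}(2u\phi-\phi^2).
\]
Since $\E(u_k)=\E(u)+\E(u_k-u)+o(1)$, it remains to take the supremum over $\phi$.

For (M2), let $u\in C_c^\infty(\Omega)$. Let $0\le\chi\le1$ be smooth, vanishing near the origin and equal to $1$ in a neighbourhood of $\R^n\setminus B_r$. The function $u_k=u-\chi uz_k$ is Lipschitz and has compact support in $\Omega_k$. By Lemma \ref{lem:cones}, $u_k\to u$ in $L^2$ and
\[
\E(u_k)\longrightarrow\E(u)+m\int|x|^{-2s}\chi^2u^2 .
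\]
We let $\chi$ decrease to $\one_{\{|x|\ge r\}}$ and take a diagonal sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:star}}

Fix $\eps$ as in Proposition \ref{prop:potential}, so small that $B_{a\eps}\subset D\cap B_\delta$. Let $\mathcal S$ be the family of open subsets of $D$ which contain $B_{a\eps}$ and are star-shaped with respect to the origin. Let $\mathcal G$ be the closure of $\{G_\Omega:\ \Omega\in\mathcal S\}$ in operator norm.

If $\Omega\in\mathcal S$ and $r\ge a\eps$, then $\Omega\setminus(C_k\setminus B_r)\in\mathcal S$. By Proposition \ref{prop:homog} and induction on $L$, it follows that $G_{\Omega,V'}\in\mathcal G$ for every $\Omega\in\mathcal S$ and every potential
\[
V'=|x|^{-2s}\sum_{j=1}^Lm_j\one_{\{|x|>r_j\}},\qquad m_j>0,\quad r_j\ge a\eps .
\]
By \eqref{eq:V}, the function $|x|^{2s}V_\eps$ is nondecreasing in $|x|$ and vanishes in $B_{a\eps}$. So $V_\eps$ is a limit in $L^\infty(D)$ of such potentials, and $G_{D,V_\eps}\in\mathcal G$.

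Fix $r\in(a'\eps,a\eps)$. The radial function of a set $\Omega\in\mathcal S$ is lower semicontinuous and not less than $a\eps$. Hence $\Omega$ is the increasing union of smooth and strictly star-shaped domains containing $B_r$, and these converge to $\Omega$ by Remark \ref{rem:mosco}. We thus find smooth and strictly star-shaped domains $\Omega_k$ with
\[
B_r\subset\Omega_k\subset D,\qquad(\Omega_k,0)\to(D,V_\eps).
\]

We apply Corollary \ref{cor:sign} with $\rho=a'\eps$ and $K=\overline D\setminus B_\rho$. For large $k$, the eigenvalue $\lambda_2(\Omega_k)$ is simple and the nodal set of its eigenfunction lies in $\overline{B_{a'\eps}}\subset\Omega_k\cap B_\delta$.

Finally, the first eigenfunction of $(D,V_\eps)$ is positive a.e.\ in $D$, and it is the $L^2$ limit of functions vanishing outside $\Omega_k$. Hence $|D\setminus\Omega_k|\to0$, and $\Omega=\Omega_k$ has the required properties for large $k$. \qed

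\subsection{Proof of Corollary \ref{cor:classical}}

For $s=1$ the condition $2s\le n-1$ means $n\ge3$. It suffices to apply Theorem \ref{thm:star} with $D$ a ball. \qed

\begin{thebibliography}{99}

\bibitem{Al} G.~Alessandrini. Nodal lines of eigenfunctions of the fixed membrane problem in general convex domains. \emph{Comment. Math. Helv.}, 69, 1994.

\bibitem{BK} R.~Ba\~nuelos and T.~Kulczycki. Eigenvalue gaps for the Cauchy process and a Poincar\'e inequality. \emph{J. Funct. Anal.}, 234, 2006.

\bibitem{BBDG} J.~Benedikt, V.~Bobkov, R.~N. Dhara, and P.~Girg. Nonradiality of second eigenfunctions of the fractional Laplacian in a ball. \emph{Proc. Amer. Math. Soc.}, 150, 2022.

\bibitem{BoKo} V.~Bobkov and S.~Kolonitskii. Payne nodal set conjecture for the fractional $p$-Laplacian in Steiner symmetric domains. Preprint, 2024.

\bibitem{CaMe} L.~Caffarelli and A.~Mellet. Random homogenization of fractional obstacle problems. \emph{Netw. Heterog. Media}, 3, 2008.

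\bibitem{CM} D.~Cioranescu and F.~Murat. Un terme \'etrange venu d'ailleurs. In \emph{Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol.~II}. Pitman, 1982.

\bibitem{DGH} J.~Dahne, J.~G\'omez-Serrano, and K.~Hou. A counterexample to Payne's nodal line conjecture with few holes. \emph{Commun. Nonlinear Sci. Numer. Simul.}, 103, 2021.

\bibitem{DKK} B.~Dyda, A.~Kuznetsov, and M.~Kwa\'snicki. Eigenvalues of the fractional Laplace operator in the unit ball. \emph{J. Lond. Math. Soc. (2)}, 95, 2017.

\bibitem{FFTW} M.~M. Fall, P.~A. Feulefack, R.~Y. Temgoua, and T.~Weth. Morse index versus radial symmetry for fractional Dirichlet problems. \emph{Adv. Math.}, 384, 2021.

\bibitem{Foc} M.~Focardi. Aperiodic fractional obstacle problems. \emph{Adv. Math.}, 225, 2010.

\bibitem{F} S.~Fournais. The nodal surface of the second eigenfunction of the Laplacian in $\R^D$ can be closed. \emph{J. Differential Equations}, 173, 2001.

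\bibitem{FL} P.~Freitas and R.~Leylekian. Payne's nodal line conjecture fails on doubly-connected planar domains. Preprint, 2025.

\bibitem{HHN} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and N.~Nadirashvili. The nodal line of the second eigenfunction of the Laplacian in $\R^2$ can be closed. \emph{Duke Math. J.}, 90, 1997.

\bibitem{Kac} M.~Kac. Probabilistic methods in some problems of scattering theory. \emph{Rocky Mountain J. Math.}, 4, 1974.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{Ke} J.~B. Kennedy. Closed nodal surfaces for simply connected domains in higher dimensions. \emph{Indiana Univ. Math. J.}, 62, 2013.

\bibitem{M} A.~D. Melas. On the nodal line of the second eigenfunction of the Laplacian in $\R^2$. \emph{J. Differential Geom.}, 35, 1992.

\bibitem{P1} L.~E. Payne. Isoperimetric inequalities and their applications. \emph{SIAM Rev.}, 9, 1967.

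\bibitem{P2} L.~E. Payne. On two conjectures in the fixed membrane eigenvalue problem. \emph{Z. Angew. Math. Phys.}, 24, 1973.

\bibitem{RS1} X.~Ros-Oton and J.~Serra. The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. \emph{J. Math. Pures Appl.}, 101, 2014.

\bibitem{RS2} X.~Ros-Oton and J.~Serra. The Pohozaev identity for the fractional Laplacian. \emph{Arch. Ration. Mech. Anal.}, 213, 2014.

\bibitem{TTV} S.~Terracini, G.~Tortone, and S.~Vita. On $s$-harmonic functions on cones. \emph{Anal. PDE}, 11, 2018.

\bibitem{Y} D.~Yafaev. Sharp constants in the Hardy--Rellich inequalities. \emph{J. Funct. Anal.}, 168, 1999.

\end{thebibliography}

\end{document}
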